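# Peel and Price: A Short Proof that Dynamic Weighted Matching Reduces to Unweighted Bipartite Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein and Chen reduced fully dynamic $(1-\varepsilon)$-approximate maximum weight matching in general graphs to its unweighted bipartite special case, with $\mathrm{poly}(\log n/\varepsilon)$ overhead. We give a short proof of their theorem. The algorithm repeatedly peels off edge-disjoint matchings and adjusts one price per vertex. Odd sets appear only in a two-case check in the analysis. The reduction is deterministic, and its update-time overhead is independent of $n$.

## 1. Introduction

### The theorem

A fully dynamic matching algorithm explicitly maintains a matching in a simple graph under edge insertions and deletions. The graph has at most $n$ vertices and at most $m$ edges at all times. A *$(1-\varepsilon)$-MWM* is a matching with at least $1-\varepsilon$ times the maximum weight. A *$(1-\varepsilon)$-MCM* is the same with unit weights. As in [BC26], weights lie in $[1,\mathrm{poly}(n)]$.

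**Theorem.** Suppose that, for every $0<\delta\le 1/2$, a fully dynamic algorithm $\mathcal A$ maintains a $(1-\delta)$-MCM in bipartite graphs, with initialization time $\mathcal I(n,m,\delta)\ge n$ and amortized update time $\mathcal U(n,m,\delta)\ge1$. Then, for every $0<\varepsilon\le 1/2$, there is a fully dynamic algorithm that maintains a $(1-\varepsilon)$-MWM in general graphs, with

- initialization time $O(\varepsilon^{-6}\log n)\cdot(\mathcal I(4n,5m,\delta)+m)$, and
- amortized update time $O(\varepsilon^{-175})\cdot\mathcal U(4n,5m,\delta)$,

where $\delta=\Theta(\varepsilon^{96})$. If $\mathcal A$ is deterministic, so is the new algorithm. If $\mathcal A$ is correct with high probability against an adaptive adversary, so is the new algorithm.

As in the earlier reductions, the updates sent to $\mathcal A$ depend on its previous outputs, so a randomized $\mathcal A$ must tolerate adaptivity.

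### Previous results

Stubbs and Vassilevska Williams [SW17] reduced weighted to unweighted dynamic matching with a loss of about a factor of two. Low-loss reductions for bipartite graphs were given in [BDL21, BCD+25]. For general graphs I know of two proofs.

**Bernstein and Chen** [BC26, Theorems 1.1 and 6.5] gave the first. They run a primal–dual algorithm with a laminar family of blossoms and three exceptional sets. Each round uses a modified streaming search for augmenting paths. They also need to dissolve large blossoms, simulate oracles on contracted graphs by sampling, and sparsify the vertex set randomly.

**Chen** [Che26b] recently gave a deterministic reduction with much better exponents. It minimizes an entropy-regularized objective in phases, using curvature bounds, and keeps every iterate inside the matching polytope. To preserve the odd-set constraints it builds a *cut partition* from minimum cuts in a Padberg–Rao auxiliary graph, and it develops a specialized algorithm to compute this partition.

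In the table, tildes hide powers of $\log(1/\varepsilon)$.

| | Update overhead | Accuracy $\delta$ | Vertices, edges given to $\mathcal A$ | Deterministic |
|---|---|---|---|---|
| [BC26] | $\tilde O(\varepsilon^{-756}\log^4 n)$ | $\tilde\Theta(\varepsilon^{510})$ | $\tilde O(n/\varepsilon),\ \tilde O(m/\varepsilon)$ | no |
| [Che26b] | $\tilde O(\varepsilon^{-4})$ | $\tilde\Theta(\varepsilon)$ | $\tilde O(n/\varepsilon^2),\ \tilde O((m+n)/\varepsilon^2)$ | yes |
| This paper | $O(\varepsilon^{-175})$ | $\Theta(\varepsilon^{96})$ | $4n,\ 5m$ | yes |

The theorem above thus implies the main theorem of [BC26] at full strength. It does not match Chen's exponents, and I have chosen simple parameters over efficient ones.

### What is new

The contribution is the proof. Its main point is that neither blossoms nor cut partitions are needed if a crude matching oracle is asked for many *edge-disjoint* answers.

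Let $K$ be the union of these answers. The part of an optimum matching inside $K$ is easy to compete with, because $K$ is small enough for a static algorithm. The part outside $K$ was available to *every* oracle call, so we can compete with it by putting a tiny value on each edge of $K$.

A matching plus a vector with tiny entries nearly satisfies all small odd-set constraints, and so does any average of such vectors. Only the degree constraints remain. A fixed-step update of vertex prices enforces them on average, so the individual iterates need not be feasible.

Several ingredients are borrowed:

- Chen [Che26b] also prices only vertices, and combines a near-optimal matching in a sparse subgraph with a crude one outside it. His subgraph comes from the cut partition.
- Peeling matchings, and combining a matching with small fractional values, are familiar from stochastic matching [BDH+15, BFHR19].
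- The price update is projected gradient descent with its standard analysis [Zin03].
- Querying by rounded prices, and switching vertices off with pendant edges, follow [BC26].
- Lazy rebuilding follows [GP13].

Everything we need from these ideas is proved below.

### Three cited facts

Both earlier papers quote Facts 1 and 2 and use a sharper version of Fact 3. For $x\in\mathbb R^E$, let $x(v)$ be the sum of $x$ over the edges at $v$, and let $x[S]$ be its sum over the edges with both ends in $S$.

**Fact 1** (Edmonds [Edm65]). A vector $x\ge0$ is a convex combination of matchings if $x(v)\le1$ for every vertex $v$ and $x[S]\le(|S|-1)/2$ for every vertex set $S$ of odd size.

**Fact 2** (Duan–Pettie [DP14]). In a static graph with $m$ edges of positive weight, a $(1-\varepsilon)$-MWM can be computed deterministically in time $O(m\varepsilon^{-1}\log\varepsilon^{-1})$.

**Fact 3** (weight range reduction; [BCD+25, Theorem 5.9], restated in [Che26a, Section 4]). Suppose a $(1-\varepsilon)$-MWM can be maintained in general graphs with weights in $[1,R]$, with initialization time $I(R,\varepsilon)$ and amortized update time $U(R,\varepsilon)$. Then one can be maintained for weights in $[1,\mathrm{poly}(n)]$, with initialization time $O(I(R,\varepsilon')\log n+m/\varepsilon)$ and amortized update time $O(U(R,\varepsilon')/\varepsilon)$. Here $R=\Theta(\varepsilon^{-5})$ and $\varepsilon'=\Theta(\varepsilon)$. The transformation is deterministic.

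(This is a slightly weakened statement. It bounds recourse by update time, and pays separately for initializing each of the $O(\log n)$ weight windows.) Fact 3 only shrinks the range of the weights. The problem it leaves is still weighted and non-bipartite.

## 2. From a crude oracle to a near-optimal matching

In Sections 2 and 3, $G=(V,E)$ has at least one edge and has integer weights $w_e\in\{1,\dots,W\}$, where $W\ge2$. Let $\mu$ be the maximum *cardinality* of a matching in $G$. Let $\mathrm{opt}(H)$ be the maximum weight of a matching in a subgraph $H$. Every matching weighs at most $W\mu$, so a $(1-1/W)$-approximation loses at most $\mu$.

Given *prices* $y\in\mathbb R_{\ge0}^V$, the *profit* of an edge $uv$ is
$$c_{uv}=w_{uv}-y_u-y_v\le W.$$

Fix an integer $\lambda\ge1$. A *crude oracle* takes prices $y$ and a set $K\subseteq E$. It returns a matching $F\subseteq E\setminus K$, consisting of edges of positive profit, such that
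$$\lambda\, c(F)\ \ge\ c(M)-3\mu\qquad\text{for every matching }M\subseteq E\setminus K.\tag{1}$$

Set $k=\lambda W^2$ and $T=2\lambda^2W^2$.

> **Peel-and-Price.** Start with $y=0$ and $H=\emptyset$. Repeat for $T$ rounds:
>
> 1. **Peel.** Set $K=\emptyset$. Then, $k$ times, call the oracle on $(y,K)$ and add its answer to both $K$ and $H$.
> 2. **Match.** Use Fact 2 to find a matching $N\subseteq K$ with at least $1-1/W$ times the maximum profit of a matching in $K$. Put
> $$x=\mathbf 1_N+W^{-2}\,\mathbf 1_K.$$
> 3. **Price.** For each vertex $v$, put $g_v=x(v)-1$ and set $y_v\leftarrow\max\{0,\ y_v+g_v/\lambda^2\}$.
>
> Finally, use Fact 2 to return a $(1-1/W)$-MWM of $H$ under the weights $w$.

**Lemma 1.** Peel-and-Price returns a matching of weight at least $\mathrm{opt}(G)-9\mu$.

*Proof.* Let $x^t$ and $g^t$ be the vectors of round $t$. Let $y^t$ be the prices at the start of that round, and $y^{T+1}$ the final prices. We show that the average $\bar x=\frac1T\sum_t x^t$, which is supported on $H$, is nearly feasible and nearly optimal.

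Since $K$ is a union of $k$ matchings, $0\le x^t(v)\le1+k/W^2=1+\lambda$. Hence $|g_v^t|\le\lambda$.

**Degrees.** A price rises by at most $1$ in a round. If $y_v\ge W$, then no edge at $v$ has positive profit, so $x(v)=0$ and the price falls. Prices therefore never exceed $W+1\le2W$. The update rule gives $g_v^t\le\lambda^2(y_v^{t+1}-y_v^t)$. Summing over $t$ gives $\sum_t g^t_v\le2W\lambda^2=T/W$, that is,
$$\bar x(v)\le1+1/W.\tag{2}$$

**Odd sets.** Let $S$ have odd size $s$. If $s\le W$, then every $x^t$, and hence $\bar x$, puts on the edges inside $S$ a total of at most
$$\frac{s-1}2+\frac1{W^2}\binom s2\ \le\ \Big(1+\frac1W\Big)\frac{s-1}2 .$$
If $s\ge W+1$, then (2) gives
$$\bar x[S]\ \le\ \Big(1+\frac1W\Big)\frac s2\ \le\ \Big(1+\frac1W\Big)^2\,\frac{s-1}2 .$$
By Fact 1, $\bar x/(1+1/W)^2$ is a convex combination of matchings of $H$. Therefore
$$w\cdot\bar x\ \le\ (1+3/W)\,\mathrm{opt}(H)\ \le\ \mathrm{opt}(H)+3\mu.\tag{3}$$

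**Weight.** Fix a maximum weight matching $M^*$ of $G$, and let $V^*$ be the set of its at most $2\mu$ endpoints. Consider one round. Let $F_1,\dots,F_k$ be its oracle answers and $K$ their disjoint union.

The matching $M^*\cap K$ competes with $N$, so $c(N)\ge c(M^*\cap K)-\mu$. The matching $M^*\setminus K$ was available to every call of the round, so (1) gives $\lambda c(F_i)\ge c(M^*\setminus K)-3\mu$ for every $i$. Since $W^{-2}=\lambda/k$,
$$c\cdot x\ =\ c(N)+\frac1k\sum_{i=1}^k\lambda\,c(F_i)\ \ge\ c(M^*)-4\mu.$$
Substitute $c\cdot x=w\cdot x-\sum_v y_v\,x(v)$ and $c(M^*)=\mathrm{opt}(G)-\sum_{v\in V^*}y_v$. Dropping the nonnegative terms $y_v\,x(v)$ with $v\notin V^*$, we obtain
$$w\cdot x^t\ \ge\ \mathrm{opt}(G)-4\mu+\sum_{v\in V^*}y_v^t\,g_v^t.\tag{4}$$

To bound the last sum, square the update rule and use $|g_v^t|\le\lambda$:
$$(y_v^{t+1})^2\ \le\ \big(y_v^t+g_v^t/\lambda^2\big)^2\ \le\ (y_v^t)^2+\frac{2y_v^tg_v^t+1}{\lambda^2}.$$
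Since $y_v^1=0$, summing over $t$ gives $\frac1T\sum_t y_v^tg_v^t\ge-\frac12$. Averaging (4) over the rounds now yields
$$w\cdot\bar x\ \ge\ \mathrm{opt}(G)-4\mu-|V^*|/2\ \ge\ \mathrm{opt}(G)-5\mu.$$

Together with (3), this gives $\mathrm{opt}(H)\ge\mathrm{opt}(G)-8\mu$. The final use of Fact 2 loses at most another $\mu$. ∎

## 3. A crude oracle from unweighted bipartite matching

Take $\lambda=2W^3$. Peel-and-Price then makes $Q=kT=16W^{13}$ oracle calls. Put
$$\delta=\frac1{5QW^3}=\frac1{80W^{16}},\qquad \mathcal U=\mathcal U(4n,5m,\delta).$$

Order the vertices of $G$ arbitrarily. For each weight $j\in\{1,\dots,W\}$, define an unweighted bipartite graph $B_j$ as follows.

- Each $v\in V$ has a left copy $v^L$ and a right copy $v^R$.
- Each copy has a private *partner* on the opposite side, initially isolated.
- Each edge $uv$ of weight $j$, with $u<v$, is represented by the edge $u^Lv^R$.

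We identify edges of $G$ with their representatives. A matching of weight-$j$ edges in $G$ is a matching in $B_j$. Conversely, a matching in $B_j$ gives each vertex of $G$ at most one larger and at most one smaller neighbour. It therefore forms vertex-disjoint paths in $G$, and splits into two matchings of $G$.

**Lemma 2.** Suppose a copy of $\mathcal A$ with accuracy $\delta$ is running on each $B_j$. Then Peel-and-Price can be executed in time $O(W^{28}\mu\,\mathcal U)$, counting $\mathcal U$ per update to $\mathcal A$. Each $B_j$ has at most $4n$ vertices and $5m$ edges throughout, and is restored at the end.

*Proof.* Each oracle answer is a matching, so $|K|\le|H|\le Q\mu$ at all times. Also, only endpoints of edges of $H$ can have positive prices.

**The oracle.** To answer a call $(y,K)$, first delete the edges of $K$ from the graphs $B_j$. For each of the at most $W^2$ integer pairs $(j,a)$ with $0\le a<j\le W$, define
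$$X_{j,a}=\{u^L: y_u>a\}\ \cup\ \{v^R: y_v>j-1-a\}.$$
Process the pairs one at a time:

1. In $B_j$, insert a pendant edge from each vertex of $X_{j,a}$ to its partner.
2. Read the matching of $\mathcal A$, and let $P_{j,a}$ be the set of its edges that avoid $X_{j,a}$.
3. Delete the pendant edges.

Then reinsert $K$. Split the largest $P_{j,a}$ into two matchings of $G$, and return the larger one as $F$.

Both thresholds in $X_{j,a}$ are nonnegative, so $X_{j,a}$ contains only copies of endpoints of $H$. Thus $|X_{j,a}|\le4|H|\le4\min\{Q\mu,m\}$. In particular, $B_j$ never has more than $5m$ edges.

**Correctness.** An edge of $P_{j,a}$ lies outside $K$ and has profit at least $j-a-(j-1-a)=1$. So the edges of $F$ have positive profit, and $c(F)\ge|F|$.

Let $M\subseteq E\setminus K$ be a matching, and let $M^+$ be the set of its edges of profit at least $2$. Then
$$c(M)\le W|M^+|+2\mu.$$
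For an edge $uv\in M^+$ with $u<v$, take $j=w_{uv}$ and $a=\lceil y_u\rceil$. Then $0\le a<j$, $y_u\le a$, and $y_v\le j-2-y_u\le j-1-a$. So this edge lies in $B_j$ and avoids $X_{j,a}$. By pigeonhole, for some pair $(j,a)$, a set $M'\subseteq M^+$ of at least $|M^+|/W^2$ edges lies in $B_j$ and avoids $X=X_{j,a}$.

When this pair is processed, $M'$ and the pendant edges form a matching of size $|M'|+|X|$. At most $|X|$ edges of the matching of $\mathcal A$ touch $X$. Hence
$$|P_{j,a}|\ \ge\ (1-\delta)(|M'|+|X|)-|X|\ \ge\ |M'|-5\delta Q\mu\ \ge\ \frac{|M^+|}{W^2}-\frac{\mu}{W^3}.$$
Since $|F|\ge|P_{j,a}|/2$, we obtain (1):
$$\lambda\,c(F)\ \ge\ 2W^3|F|\ \ge\ W|M^+|-\mu\ \ge\ c(M)-3\mu.$$

**Time.** We store and update prices only for endpoints of $H$. They are multiples of $(\lambda W)^{-2}$ and have $O(\log W)$ bits.

For each pair $(j,a)$, an oracle call makes $O(Q\mu)$ updates and reads a matching of at most $|X_{j,a}|+2\mu$ edges. Deleting and reinserting $K$ takes $O(Q\mu)$ further updates. The $Q$ calls therefore cost $O(Q^2W^2\mu\,\mathcal U)=O(W^{28}\mu\,\mathcal U)$ in total.

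The price updates and the $T+1$ uses of Fact 2 involve only edges of $H$ and their endpoints. They cost $O(TQ\mu W\log W)$, which is within the same bound. ∎

## 4. Proof of the theorem

We may assume $\varepsilon>1/n$. Otherwise, applying Fact 2 after every update already takes only $O(\varepsilon^{-4})$ time.

**Rounding.** First suppose that the weights lie in $[1,R]$. Put $L=\lceil10/\varepsilon\rceil$ and $W=\lceil LR\rceil$. The rounded weights $w'_e=\lfloor Lw_e\rfloor$ lie in $\{1,\dots,W\}$. Maintain the graphs $B_1,\dots,B_W$ for these weights, each with its own copy of $\mathcal A$. An update to $G$ is one update to one $B_j$.

A *rebuild* runs Peel-and-Price on the weights $w'$, or returns the empty matching if $G$ has no edges. Rounding costs any matching at most $\mu$. Writing $\mathrm{opt}$ for the optimum under $w$, Lemma 1 shows that the returned matching $M$ satisfies
$$L\,w(M)\ \ge\ w'(M)\ \ge\ L\cdot\mathrm{opt}-10\mu.$$
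All weights are at least $1$, so $\mu\le\mathrm{opt}$. Hence $M$ is a $(1-\varepsilon)$-MWM.

**Lazy rebuilding.** Compute the first $(1-\varepsilon)$-MWM by Fact 2, and proceed in phases. Suppose a phase starts with a $(1-\varepsilon)$-MWM $M$, optimum weight $\mathrm{opt}_0$, and maximum matching cardinality $\mu_0$. The phase lasts for
$$r=\lfloor\varepsilon\,w(M)/R\rfloor+1$$
updates. During the first $r-1$ updates, we only remove deleted edges from the matching. After the last update, we rebuild and start a new phase.

The first $r-1$ updates involve edges of total weight at most $\varepsilon w(M)$. So the maintained weight stays at least $(1-\varepsilon)^2\mathrm{opt}_0$, while the optimum stays at most $(1+\varepsilon)\mathrm{opt}_0$. The maintained matching is therefore always a $(1-3\varepsilon)$-MWM.

Since $w(M)\ge\mu_0/2$, we have $r\ge\varepsilon\mu_0/(2R)$. At the end of the phase,
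$$\mu\ \le\ \mu_0+r\ \le\ (2R/\varepsilon+1)\,r\ =\ O(Wr).$$
By Lemma 2, the rebuild costs $O(W^{29}\mathcal U)$ for each update of the phase that has just ended.

Replacing $\varepsilon$ by $\varepsilon/3$, we maintain a $(1-\varepsilon)$-MWM for weights in $[1,R]$ with

- initialization time $O(W)\cdot(\mathcal I(4n,5m,\delta)+m)$, and
- amortized update time $O(W^{29})\cdot\mathcal U(4n,5m,\delta)$,

where $W=\Theta(R/\varepsilon)$ and $\delta=\Theta(W^{-16})$.

**General weights.** Apply Fact 3. It uses $R=\Theta(\varepsilon^{-5})$, so $W=\Theta(\varepsilon^{-6})$ and $\delta=\Theta(\varepsilon^{96})$. The initialization overhead is $O(W\log n)=O(\varepsilon^{-6}\log n)$. The update overhead is $O(W^{29}/\varepsilon)=O(\varepsilon^{-175})$.

**Adaptivity.** The reduction uses no randomness, and its guarantees hold on every execution in which the copies of $\mathcal A$ are correct. There are polynomially many copies, and each receives polynomially many updates per update of $G$. For any one copy, the adversary and the rest of the algorithm together form an adaptive adversary. A union bound over the copies proves the randomized statement. ∎
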